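\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\len}{len}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{First-order differences and Triebel-Lizorkin smoothness\\ beyond uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the planar Jordan domains on which the norm of $F^s_{p,q}(\Omega)$ can be computed from first-order differences of the highest derivatives. The description covers every non-integer $s>1$ and all $1\le p<\infty$, $1\le q\le\infty$. Uniformity is necessary exactly when $(1+\{s\})p\le 2\le sp$. In the two other ranges it is replaced by a weaker condition on curves, outside the domain in one case and inside it in the other. For $p=q$ this characterizes the Jordan $W^{s,p}$-extension domains.
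\end{abstract}

\section{Introduction}
Fix $d\ge2$, $1\le p<\infty$, $1\le q\le\infty$ and $s=k+\sigma$, where $k\ge0$ is an integer and $0<\sigma<1$. The Triebel-Lizorkin space $F^s_{p,q}$ consists of the tempered distributions whose Littlewood-Paley pieces $f_j$ satisfy $\norm{\norm{2^{sj}f_j}_{\ell^q}}_{L^p}<\infty$. Its restrictions to a domain $\Omega\subset\R^d$, with the quotient norm, form $F^s_{p,q}(\Omega)$. An intrinsic candidate for this norm is
$$\norm{f}_{A^s_{p,q}(\Omega)}:=\norm{f}_{W^{k,p}(\Omega)}+\norm{\D_\Omega\nabla^kf}_{L^p(\Omega)},\qquad \D_\Omega G(x):=\left(\int_\Omega\frac{|G(x)-G(y)|^q}{|x-y|^{\sigma q+d}}\,dy\right)^{\frac1q},$$
with an essential supremum if $q=\infty$. For $p=q$ it is the Sobolev-Slobodeckij norm of $W^{s,p}(\Omega)$. We ask when
\begin{equation}\label{eqMain}
A^s_{p,q}(\Omega)=F^s_{p,q}(\Omega).
\end{equation}
The norms are then equivalent by the closed graph theorem. Building on \cite{PS} and on the extension operator of Jones \cite{Jones}, Prats proved the following.

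\begin{theorem}[{\cite[Corollary 1.1, Theorem 1.2]{Prats}}]\label{theoPrats}
If $\sigma>\frac dp-\frac dq$, then \eqref{eqMain} holds for $\Omega=\R^d$ and for every uniform domain.
\end{theorem}

For $s<1$ much less than uniformity is needed. Zhou \cite{Zhou} showed that for $p=q$ the right hypothesis is \emph{measure density}:
\begin{equation}\label{eqDensity}
|\Omega\cap B(x,r)|\ge c\,r^d\qquad\text{for }x\in\Omega,\ 0<r\le1.
\end{equation}
Related results are in \cite{Shv06,HIT,Prats20}. For $s>1$, the other descriptions by differences that we know, such as \cite{Seeger,Prats20}, also assume uniformity.

The model for a complete answer is the theory of bounded simply connected planar $W^{1,p}$-extension domains. Write $\delta(x)=\dist(x,\partial\Omega)$, and call $X=\Omega$ or $X=\Omega^c$ \emph{$\alpha$-subhyperbolic}, $0<\alpha<1$, if any $x,y\in X$ are joined by a curve $\gamma\subset X$ with
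$$\int_\gamma\delta^{\alpha-1}\,ds\le C|x-y|^\alpha .$$
For $1<p<2$, such a domain is a $W^{1,p}$-extension domain if and only if $\Omega^c$ is $(2-p)$-subhyperbolic, by Koskela, Rajala and Zhang \cite{KRZ}. For $p=2$ the condition is that $\Omega$ be a quasidisk \cite{GLV,Jones}; see also \cite{Christ} for critical smoothness below one. For $p>2$ it is that $\Omega$ be $\frac{p-2}{p-1}$-subhyperbolic \cite{BK,Shv10}, and Shvartsman and Zobin \cite{SZ} extended this to higher integer orders. We know of no counterpart for non-integer $s>1$. To state one we need a condition that makes sense for exponents above one.

\begin{definition}\label{defArc}
Let $\beta\ge0$. A domain $\Omega$ satisfies the \emph{$\beta$-arc condition} if, for some constant $L$, any two points $x,y\in\Omega$ are joined by an arc $\gamma\subset\Omega$ such that
\begin{itemize}
\item every subarc with endpoints $a,b$ has diameter at most $L|a-b|$;
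\item for $0<t\le|x-y|$, the set $\gamma_t:=\{z\in\gamma:\delta(z)\le t\}$ can be covered by $L(|x-y|/t)^\beta$ balls of radius $t$.
\end{itemize}
\end{definition}

Thus $\beta$ bounds the dimension of the set where the arcs are forced to approach the boundary. Uniform domains satisfy the condition with $\beta=0$.

\begin{theorem}\label{theoMain}
Let $k\ge1$, $0<\sigma<1$, $s=k+\sigma$, $1\le p<\infty$ and $1\le q\le\infty$. Let $\Omega\subset\R^2$ be a bounded simply connected domain, assumed to be a Jordan domain if $sp\ge2$. Then $A^s_{p,q}(\Omega)=F^s_{p,q}(\Omega)$ if and only if $\sigma>\frac2p-\frac2q$ and the relevant one of the following conditions holds.
\begin{enumerate}[(a)]
\item For $sp<2$: the complement $\Omega^c$ is $(2-sp)$-subhyperbolic.
\item For $(1+\sigma)p\le2\le sp$: $\Omega$ is a quasidisk.
\item For $(1+\sigma)p>2$: $\Omega$ satisfies \eqref{eqDensity} and the $\beta$-arc condition for some
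$$\beta<\alpha:=\frac{(1+\sigma)p-2}{p-1}.$$
\end{enumerate}
In that case there is a bounded linear extension operator $A^s_{p,q}(\Omega)\to F^s_{p,q}(\R^2)$.
\end{theorem}

Note that $\alpha<1$ exactly when $\sigma p<1$. In that range the theorem can be read in terms of classical extension domains.

\begin{corollary}\label{coroMain}
Let $\Omega$ and the indices be as in Theorem \ref{theoMain}, with $\sigma>\frac2p-\frac2q$.
\begin{enumerate}[1)]
\item If $\sigma p<1$, then \eqref{eqMain} holds if and only if $\Omega$ is a $W^{1,\tilde p}$-extension domain, where $\tilde p=sp$ in case (a), $\tilde p=2$ in case (b) and $\tilde p=\frac{(1-\sigma)p}{1-\sigma p}$ in case (c).
\item If $\sigma p>1$, then \eqref{eqMain} holds whenever $\Omega$ is quasiconvex and satisfies \eqref{eqDensity}.
\end{enumerate}
\end{corollary}

An example of Maz'ya (see \cite[Section 1]{Shv10}) and its inversion therefore give non-uniform domains satisfying (a) and (c).

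The sufficiency in (c) is valid in all dimensions. We call $\partial\Omega$ \emph{porous} if every ball of radius $r\le1$ contains a ball of radius $cr$ that misses $\partial\Omega$.

\begin{theorem}\label{theoArc}
Let $\Omega\subset\R^d$ be a bounded domain with porous boundary, satisfying \eqref{eqDensity} and the $\beta$-arc condition. If $k\ge1$, $\sigma>\frac dp-\frac dq$ and $1+\sigma>\frac dp+\frac\beta{p'}$, then \eqref{eqMain} holds, with a bounded linear extension operator.
\end{theorem}

Theorem \ref{theoMain} is false for general simply connected domains in case (c), as Remark \ref{remSlit} shows. We do not characterize the non-Jordan domains when $sp\ge2$, nor the domains in dimension $d\ge3$.

Section \ref{secTools} collects the tools. Section \ref{secArc} proves Theorem \ref{theoArc} by a subdivision in the spirit of Young's integral \cite{Young}. Section \ref{secCurl} treats (a). There we extend the gradient first and then cancel its curl by a field living in the complement, in place of the reflection of Whitney squares used in \cite{KRZ}. Section \ref{secNec} obtains the necessary conditions, mainly by testing with branches of $\log\frac{z-z_1}{z-z_2}$. The proofs are completed in Section \ref{secMain}.

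The constants in $\lesssim$ and $\approx$ may depend on the indices and on $\Omega$. We write $G_E$ for the mean of $G$ on $E$, $\omega(G;E):=\fint_E|G-G_E|$ and $\D:=\D_{\R^d}$. We normalize so that $0\in\Omega$ and $\diam\Omega=1$.

\section{Atoms, polynomials and arcs}\label{secTools}
Let $\Q_j$ be the family of dyadic cubes of side $2^{-j}$, and let $\Q=\bigcup_{j\ge0}\Q_j$. For a sequence $b=(b_Q)_{Q\in\Q}$ put $\norm b:=\norm{(\sum_Q|b_Q|^q\chi_Q)^{1/q}}_{L^p}$.

\begin{lemma}\label{lemSeq}
Fix $K\ge1$.
\begin{enumerate}[1)]
\item We have $\norm b^p\approx\sum_Q|b_Q|^p|Q|$ if $b$ is supported on disjoint cubes. The same holds if $\partial\Omega$ is porous and $b$ is supported on cubes with $KQ\cap\partial\Omega\ne\emptyset$.
\item Let $t>0$. If $h_Q\in C_c^\infty(KQ)$ and $|\nabla^ih_Q|\le b_Q\ell(Q)^{t-i}$ for $0\le i\le t+1$, then $\sum h_Q$ converges in $L^p$ and $\norm{\sum h_Q}_{F^t_{p,q}}\lesssim\norm b$. We call $h_Q$ a \emph{$t$-atom with coefficient $b_Q$}.
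\item Let $U$ be open. Put $b_Q=\ell(Q)^{-\sigma}\omega(G;U\cap KQ)$ if $|U\cap KQ|\ge|Q|/K$, and $b_Q=0$ otherwise. Then $\norm b\lesssim\norm{\D_UG}_{L^p(U)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Fefferman-Stein inequality, $\chi_Q$ may be replaced in $\norm b$ by $\chi_{E_Q}$ whenever $E_Q\subset KQ$ and $|E_Q|\gtrsim|Q|$ (compare \cite[Proposition 2.7]{FJ}). In the porous case choose $E_Q\subset Q$ on which $\delta\approx\ell(Q)$. These sets have bounded overlap, which gives 1).

Statement 2) is the atomic theorem \cite[Theorem 1.19]{Triebel}. No vanishing moments are needed, because $t>0$ and $p,q\ge1$.

For 3), H\"older's inequality gives, for a.e.\ $x\in E_Q:=U\cap KQ$,
$$b_Q^q\lesssim\ell(Q)^{-\sigma q-d}\int_{E_Q}|G(x)-G(y)|^q\,dy.$$
Summing over the cubes with $x\in E_Q$ yields $\sum b_Q^q\chi_{E_Q}(x)\lesssim\D_UG(x)^q$. The case $q=\infty$ is the same with suprema.
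\end{proof}

The last computation also shows that, for a ball or cube $B$ of diameter $r$,
\begin{equation}\label{eqOsc}
\omega(G;B)\lesssim r^\sigma\operatorname*{ess\,inf}_B\D G\lesssim r^{\sigma-d/p}\norm{\D G}_{L^p}.
\end{equation}

As in \cite{Jones,Prats}, let $\mathbf P_Bf$ be the polynomial of degree at most $k$ whose derivatives up to order $k$ have the same means on $B$ as those of $f$. Iterating the Poincar\'e inequality gives
\begin{equation}\label{eqPoincare}
\sum_{i\le k}r^i\fint_B|\nabla^i(f-\mathbf P_Bf)|+\norm{\mathbf P_{B'}f-\mathbf P_Bf}_{L^\infty(B)}\lesssim r^k\omega(\nabla^kf;B)
\end{equation}
for every ball $B'\subset B$ of radius comparable to $r$.

For each $j$ let $\{\psi_Q\}_{Q\in\Q_j}$ be a smooth partition of unity with $\psi_Q\in C_c^\infty(2Q)$ and $|\nabla^i\psi_Q|\lesssim\ell(Q)^{-i}$. We call $(Q,Q')$ a \emph{pair} if $\ell(Q')=2\ell(Q)$ and $2Q\cap2Q'\ne\emptyset$. Let $\Q(\Omega)$ and $\Q_j(\Omega)$ consist of the cubes with $2Q\cap\Omega\neq\emptyset$.

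\begin{lemma}\label{lemGlue}
Let $P_Q$, $Q\in\Q(\Omega)$, be polynomials of degree at most $k$ such that $f_j:=\sum_{Q\in\Q_j(\Omega)}\psi_QP_Q\to f$ in $L^1_{\rm loc}(\Omega)$. Put $a_Q=\ell(Q)^{-s}\max_{Q'}\norm{P_Q-P_{Q'}}_{L^\infty(Q)}$, the maximum being over pairs in $\Q(\Omega)$. Then $f$ has an extension $F$, linear in the $P_Q$, with
$$\norm F_{F^s_{p,q}}\lesssim\max_{Q\in\Q_0(\Omega)}\norm{P_Q}_{L^\infty(Q)}+\norm a.$$
\end{lemma}
\begin{proof}
Take $F=f_0+\sum\psi_Q\psi_{Q'}(P_Q-P_{Q'})$, summed over the pairs in $\Q(\Omega)$. Each term is an $s$-atom with coefficient $\lesssim a_Q$. On $\Omega$ the terms with $Q'\in\Q_j$ add up to $f_{j+1}-f_j$.
\end{proof}

The case $k=0$ of the extension problem follows at once. It is essentially contained in \cite{Shv06}.

\begin{lemma}\label{lemZero}
If $\Omega$ satisfies \eqref{eqDensity}, there is a bounded linear extension operator $A^\sigma_{p,q}(\Omega)\to F^\sigma_{p,q}$ whose values are supported within distance $2\sqrt d$ of $\Omega$.
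\end{lemma}
\begin{proof}
Apply Lemma \ref{lemGlue} to the constants $P_Q=G_{\Omega\cap4Q}$. Then $a_Q\lesssim\ell(Q)^{-\sigma}\omega(G;\Omega\cap KQ)$ for a large $K$, and Lemma \ref{lemSeq} applies.
\end{proof}

In Sections \ref{secArc} and \ref{secCurl}, $G$ denotes this extension of $\nabla^kf$, and $b_Q:=\ell(Q)^{-\sigma}\omega(G;KQ)$ for a sufficiently large fixed $K$. By Lemma \ref{lemSeq} and Theorem \ref{theoPrats} in $\R^d$,
\begin{equation}\label{eqB}
\norm b\lesssim\norm G_{F^\sigma_{p,q}}\lesssim\norm f_{A^s_{p,q}(\Omega)}.
\end{equation}
Theorem \ref{theoPrats} also gives $F^s_{p,q}(\Omega)\subset A^s_{p,q}(\Omega)$ whenever $\sigma>\frac dp-\frac dq$. So in those sections only the extension has to be built.

We turn to planar geometry. A set has \emph{bounded turning} if any two of its points $x,y$ are joined in it by a curve of diameter $\lesssim|x-y|$.

\begin{lemma}\label{lemHole}
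Let $X\subset\R^2$ have bounded turning. Suppose that $x$ lies in a connected set $Y\subset X^c$ with $Y\not\subset B(x,r)$. Then $B(x,r)\setminus X$ contains a disc of radius $cr$.
\end{lemma}
\begin{proof}
Otherwise we can pick points of $X$ within $cr$ of $cr$-spaced points of the circle $\partial B(x,r/2)$, and join consecutive ones by short curves in $X$. For small $c$ this gives a closed curve in $X\cap B(x,r)$ that winds once around $x$. It must meet $Y$, which is impossible.
\end{proof}

Let $\Omega\subset\R^2$ be bounded and simply connected, and let $\gamma$ be the hyperbolic segment from $x$ to $y$. There is an absolute constant $C_0\ge1$ such that every curve $\gamma'\subset\Omega$ from $x$ to $y$ satisfies
\begin{equation}\label{eqGH}
\diam\gamma\le C_0\diam\gamma',\qquad \dist(z,\gamma')\le C_0\,\delta(z)\quad\text{for all }z\in\gamma.
\end{equation}
These are the Gehring-Hayman theorem and the ball separation property; see \cite[Section 4.6]{Pom} and \cite{BK95}. Let $N_\gamma(t)$ be the largest cardinality of a $t$-separated subset of $\gamma_t$. Sums over scales always run over powers of $2$.

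\begin{lemma}\label{lemImprove}
Suppose that this $\Omega$ has bounded turning, that $\alpha>0$, and that
\begin{equation}\label{eqSum}
\sum_{t\le|x-y|}N_\gamma(t)\,t^\alpha\lesssim|x-y|^\alpha
\end{equation}
for all hyperbolic segments. Then $\Omega$ satisfies the $\beta$-arc condition for some $\beta<\alpha$.
\end{lemma}
\begin{proof}
By \eqref{eqGH}, hyperbolic segments have the first property in Definition \ref{defArc}. Hence $\Sigma_\gamma(t):=\sum_{\tau\le t}N_\gamma(\tau)\tau^\alpha\lesssim t^\alpha$ whenever $t\ge|x-y|/2$.

For an arbitrary $t$, cover $\gamma_t$ by $N_\gamma(t)$ closed discs of radius $t$. For each disc take the subarc between the first and the last visit. These subarcs are hyperbolic segments with endpoints at most $2t$ apart, and they cover $\gamma_\tau$ for every $\tau\le t$. Therefore
$$\Sigma_\gamma(t)\le CN_\gamma(t)t^\alpha=C\big(\Sigma_\gamma(t)-\Sigma_\gamma(t/2)\big),$$
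that is, $\Sigma_\gamma(t/2)\le(1-C^{-1})\Sigma_\gamma(t)$. Iterating, we find $\varepsilon\in(0,\alpha)$ with $N_\gamma(t)t^\alpha\lesssim|x-y|^{\alpha-\varepsilon}t^\varepsilon$ for $t\le|x-y|$.
\end{proof}

\section{Extension along arcs}\label{secArc}
\begin{proof}[Proof of Theorem \ref{theoArc}]
Let $f\in A^s_{p,q}(\Omega)$. For a constant vector $c=(c_\nu)_{|\nu|=k}$ put $\pi_z[c](w)=\sum_\nu c_\nu(w-z)^\nu/\nu!$. For $z\in\Omega$ let $B_z=B(z,\delta(z)/4)$ and
$$T_z:=\mathbf P_{B_z}f-\pi_z[G_{B_z}],$$
which has degree at most $k-1$.

For $Q\in\Q(\Omega)$ fix $x_Q\in2Q\cap\Omega$, and let $B_Q=B(x_Q,\ell(Q))$. Call $Q$ \emph{deep} if $\delta(x_Q)>100d\,\ell(Q)$. We apply Lemma \ref{lemGlue} to
$$P_Q=\mathbf P_{B_Q}f\quad\text{if $Q$ is deep},\qquad P_Q=T_{x_Q}+\pi_{x_Q}[G_{B_Q}]\quad\text{otherwise}.$$
The required convergence follows from \eqref{eqPoincare}. The finitely many polynomials with $Q\in\Q_0$ are bounded on their cubes by $C\norm f_{A^s_{p,q}(\Omega)}$. By \eqref{eqB}, it is enough to prove $\norm a\lesssim\norm b$.

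Fix a pair $(Q,Q')$ and write $\ell=\ell(Q)$, $x=x_Q$, $y=x_{Q'}$. If one of the cubes is deep, the balls on which the two polynomials are built have radii $\approx\ell$ and lie in a common ball $B\subset\Omega$ of radius $\approx\ell$. Then \eqref{eqPoincare} gives $\norm{P_Q-P_{Q'}}_{L^\infty(Q)}\lesssim\ell^sb_Q$.

Assume now that neither cube is deep, and define
$$\Delta(z,z';c):=T_z+\pi_z[c]-T_{z'}-\pi_{z'}[c].$$
This polynomial has degree at most $k-1$, and $\Delta(z,z';c)+\Delta(z',z'';c)=\Delta(z,z'';c)$. For $z,z'$ within distance $C\ell$ of $Q$,
\begin{equation}\label{eqChange}
\norm{\Delta(z,z';c)-\Delta(z,z';c')}_{L^\infty(Q)}\lesssim\ell^{k-1}|z-z'|\,|c-c'|.
\end{equation}
Up to an error $O(\ell^sb_Q)$ on $Q$, the difference $P_Q-P_{Q'}$ equals $\Delta(x,y;G_{B_Q})$. So we may assume $x\neq y$.

Let $\gamma$ be the arc from $x$ to $y$ in Definition \ref{defArc}. Choose $\rho_0\approx\ell$ larger than $\diam\gamma$ and $\delta(x)$, and put $\rho_n=2^{-n}\rho_0$. We build families $\mathcal J_n$ of non-overlapping subarcs of diameter at most $2\rho_n$, starting from $\mathcal J_0=\{\gamma\}$. Denote by $z_J$ and $z_J'$ the initial and terminal points of $J$. An arc $J\in\mathcal J_n$ is \emph{final} if $\delta(z_J)\ge10\rho_n$. A non-final arc is its own only child if $\diam J\le2\rho_{n+1}$. Otherwise we cut it into consecutive children with diameters in $[\rho_{n+1},2\rho_{n+1}]$. The children form $\mathcal J_{n+1}$. The process stops because $\gamma$ is compact in $\Omega$.

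Either $\mathcal J_n=\{\gamma\}$, or all its arcs have diameter at least $\rho_n$. Hence the points $z_J$, $J\in\mathcal J_n$, are $\rho_n/L$-separated, and each arc has boundedly many children. Parents are not final, so $\delta(z_J)\le24\rho_n$. The arc condition now gives
\begin{equation}\label{eqCount}
\#\mathcal J_n\lesssim2^{n\beta}.
\end{equation}

For $J\in\mathcal J_n$ put
$$\Delta_J=\Delta\big(z_J,z'_J;G_{B(z_J,\rho_n)}\big),\qquad \omega_J=\omega\big(G;B(z_J,12\rho_n)\big).$$
If $J$ is not final, additivity and \eqref{eqChange} show that $\Delta_J$ differs on $Q$ from the sum over its children by $O(\ell^{k-1}\rho_n\omega_J)$. If $J$ is final, then $B_{z_J}$ and $B_{z'_J}$ lie in $B=B(z_J,\delta(z_J)/2)$, and the three radii are $\approx\rho_n$. By \eqref{eqPoincare}, $|\Delta_J|\lesssim\rho_n^k\omega_J$ on $B$. Since $\Delta_J$ has degree at most $k-1$, this implies $|\Delta_J|\lesssim\ell^{k-1}\rho_n\omega_J$ on $Q$.

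Let $R(J)$ be the dyadic cube of side $2^{-n}\ell$ containing $z_J$. Adding the estimates above,
$$\ell^{-s}\norm{P_Q-P_{Q'}}_{L^\infty(Q)}\lesssim b_Q+\sum_{n\ge0}2^{-n(1+\sigma)}\sum_{J\in\mathcal J_n}b_{R(J)}.$$
Each cube occurs boundedly often as $R(J)$. It belongs to the family $\mathcal R_n(Q)$ of cubes $R\subset KQ$ of side $2^{-n}\ell$ with $KR\cap\partial\Omega\neq\emptyset$. Put $\varepsilon=1+\sigma-\frac dp-\frac\beta{p'}>0$. By H\"older's inequality and \eqref{eqCount}, the contribution $a_Q'$ of these pairs to $a_Q$ satisfies
$$a_Q'|Q|^{\frac1p}\lesssim b_Q|Q|^{\frac1p}+\sum_{n\ge0}2^{-n\varepsilon}\Big(\sum_{R\in\mathcal R_n(Q)}b_R^p|R|\Big)^{\frac1p}.$$
For fixed $n$, each $R$ lies in boundedly many families $\mathcal R_n(Q)$. All the cubes involved are near the boundary, so Minkowski's inequality and Lemma \ref{lemSeq} give
$$\norm{a'}^p\approx\sum_Q(a_Q')^p|Q|\lesssim\sum_{KR\cap\partial\Omega\ne\emptyset}b_R^p|R|\lesssim\norm b^p.\qedhere$$
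\end{proof}

\section{Extension through the complement}\label{secCurl}
From now on $d=2$, and $\Omega^*:=\R^2\setminus\overline\Omega$. The self-improvement in the next lemma comes from \cite[Proposition 2.6]{Shv10} and \cite[Section 2.2]{KRZ}. We recall the short argument.

\begin{lemma}\label{lemComplement}
Let $1<\kappa<2$, and let $\Omega$ be a bounded domain whose complement is $(2-\kappa)$-subhyperbolic. There is $0<\varepsilon<2-\kappa$ such that any $z_1,z_2\in\Omega^c$ are joined by a curve $\gamma\subset\Omega^c$ with
\begin{equation}\label{eqBetter}
\int_\gamma\delta^{1-\kappa-\varepsilon}\,ds\lesssim|z_1-z_2|^{2-\kappa-\varepsilon},
\end{equation}
each of whose subcurves has length $\lesssim$ the distance between its ends. Moreover, \eqref{eqDensity} holds, and every disc $B(x,r)$ with $x\in\Omega^c$ contains a point $z\in\Omega^c$ with $\delta(z)\gtrsim r$. In particular, $\partial\Omega$ is porous.
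\end{lemma}
\begin{proof}
Put $r=|z_1-z_2|$. Every curve $\gamma$ starting at $z_1$ satisfies
\begin{equation}\label{eqLength}
\int_0^{\len\gamma}(\delta(z_1)+\tau)^{1-\kappa}\,d\tau\le\int_\gamma\delta^{1-\kappa}\,ds.
\end{equation}
So the right-hand side has a minimizer among the curves from $z_1$ to $z_2$ in $\Omega^c$, by the Arzel\`a-Ascoli theorem and Fatou's lemma. The minimum is $\lesssim r(\delta(z_1)+r)^{1-\kappa}$, as one sees by using the segment when $\delta(z_1)>2r$ and the hypothesis otherwise. Thus $\len\gamma\lesssim r$. The same applies to subcurves, which are minimizers too.

Parametrize $\gamma$ by arc length and let $w=\delta(\gamma)^{1-\kappa}$. For an interval $I$ we have $\fint_Iw\lesssim|I|^{1-\kappa}$. This is $\lesssim\inf_Iw$ if $\sup_I\delta(\gamma)\le2|I|$. In the other case $w$ is constant on $I$ up to a factor $2$. Hence $w$ is an $A_1$ weight, and the reverse H\"older inequality gives \eqref{eqBetter}.

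Lemma \ref{lemHole} with $X=\Omega^c$ and $Y=\Omega$ gives \eqref{eqDensity}. Finally, join $x\in\Omega^c$ to a point of $\Omega^c\cap\partial B(x,r)$. The initial piece of length $r$ has $\int\delta^{1-\kappa}\lesssim r^{2-\kappa}$, so it contains a point with $\delta\gtrsim r$.
\end{proof}

\begin{theorem}\label{theoCurl}
Let $k=1$, $sp<2$ and $\sigma>\frac2p-\frac2q$. If $\Omega\subset\R^2$ is a bounded domain and $\Omega^c$ is $(2-sp)$-subhyperbolic, then \eqref{eqMain} holds, with a bounded linear extension operator.
\end{theorem}
\begin{proof}
Write $\kappa=sp$, and let $G$ and $b$ be as in \eqref{eqB}. The distribution $\mu=\curl G$ has compact support and vanishes in $\Omega$. We will construct, linearly in $G$, a field $H$ supported in a fixed disc such that
\begin{equation}\label{eqH}
\curl H=\mu,\qquad H=0\text{ in }\Omega,\qquad\norm H_{F^\sigma_{p,q}}\lesssim\norm G_{F^\sigma_{p,q}}.
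\end{equation}
This suffices. Indeed, $G-H=\nabla F$ for some $F$, and we can normalize $F=f$ in $\Omega$ because $\Omega$ is connected. The function $F$ is constant outside a fixed disc, and the Poincar\'e inequality controls its $L^p$ norm on any fixed disc. Multiplying by a cutoff and using Theorem \ref{theoPrats} in $\R^2$, we obtain the extension.

\emph{Discretizing $\mu$.} Fix $\theta\in C_c^\infty(B(0,1))$ with integral one, and write $\theta^{z,\varrho}(w)=\varrho^{-2}\theta((w-z)/\varrho)$. If $2Q\not\subset\Omega$, Lemma \ref{lemComplement} provides $z_Q\in4Q\cap\Omega^c$ with $\delta(z_Q)\gtrsim\ell(Q)$. Call $Q$ \emph{deep} if $\delta(z_Q)>1000\,\ell(Q)$. Put $\theta_Q=\theta^{z_Q,\ell(Q)}$ if $Q$ is deep, and $\theta_Q=\theta^{z_Q,\delta(z_Q)/4}$ otherwise. If $2Q\subset\Omega$, then $\langle\mu,\psi_Q\rangle=0$, and we let $\theta_Q$ be the bump of radius $\ell(Q)$ at the center of $Q$. Define
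$$\mu_j=\sum_{Q\in\Q_j}\langle\mu,\psi_Q\rangle\theta_Q .$$
For a test function $\phi$, the functions $\sum_{Q\in\Q_j}\psi_Q\int\theta_Q\phi$ converge uniformly to $\phi$ and have uniformly bounded gradients. Since $G\in L^1$, it follows that $\mu_j\to\mu$ as distributions. Moreover,
$$\mu_{j+1}-\mu_j=\sum_{Q\in\Q_{j+1},\,Q'\in\Q_j}\lambda_{Q,Q'}(\theta_Q-\theta_{Q'}),\qquad\lambda_{Q,Q'}:=\langle\mu,\psi_Q\psi_{Q'}\rangle.$$
Only pairs with $2Q,2Q'\not\subset\Omega$ contribute. Subtracting from $G$ its mean on $KQ$ gives $|\lambda_{Q,Q'}|\lesssim\ell(Q)^sb_Q$.

\emph{Moving a bump.} Let $\gamma(\tau)\in\R^2$ and $\varrho(\tau)\ge0$ be Lipschitz on $[0,T]$, with derivatives $O(1)$. Assume that $\varrho>0$ almost everywhere and at both ends. Differentiating $\int\phi(\gamma(\tau)+\varrho(\tau)u)\theta(u)\,du$ in $\tau$ gives
\begin{equation}\label{eqFlow}
\theta^{\gamma(0),\varrho(0)}-\theta^{\gamma(T),\varrho(T)}=\curl\int_0^TV_\tau\,d\tau,\qquad V_\tau(w)=\theta^{\gamma,\varrho}(w)\Big(\gamma'+\varrho'\,\frac{w-\gamma}\varrho\Big)^{\perp},
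\end{equation}
where $(v_1,v_2)^\perp=(-v_2,v_1)$. The field $V_\tau$ is supported in $B(\gamma(\tau),\varrho(\tau))$, and $|\nabla^iV_\tau|\lesssim\varrho(\tau)^{-2-i}$.

We use \eqref{eqFlow} to write each $\theta_Q-\theta_{Q'}$ as $\curl h_{Q,Q'}$, with $h_{Q,Q'}=0$ in $\Omega$. If one of the two cubes is deep, take $\gamma$ and $\varrho$ affine on $[0,\ell(Q)]$. Then $\lambda_{Q,Q'}h_{Q,Q'}$ is a $\sigma$-atom with coefficient $\lesssim b_Q$. The sum of these terms has norm $\lesssim\norm b$ in $F^\sigma_{p,q}$.

If neither cube is deep, take the curve $\gamma$ of Lemma \ref{lemComplement} from $z_Q$ to $z_{Q'}$, parametrized by arc length, and $\varrho=\delta(\gamma)/4$. Each $Q$ belongs to boundedly many pairs, so we index these pairs by $Q$ alone. For a Whitney square $S$ of $\Omega^*$, subdivided if necessary so that $\ell(S)\le1$, put $n_{Q,S}=\len(\gamma\cap S)/\ell(S)$. By Lemma \ref{lemComplement},
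\begin{equation}\label{eqN}
n_{Q,S}\lesssim1,\qquad\sum_Sn_{Q,S}\,\ell(S)^{2-\kappa-\varepsilon}\lesssim\ell(Q)^{2-\kappa-\varepsilon}.
\end{equation}
For a fixed $S$, the cubes with $n_{Q,S}\ne0$ have $\ell(Q)\gtrsim\ell(S)$, and there are boundedly many of each size.

Collect, from all the terms $\lambda_{Q,Q'}h_{Q,Q'}$, the parts of the integrals \eqref{eqFlow} where $\gamma(\tau)\in S$. They form a $\sigma$-atom for $S$ with coefficient at most a constant times
$$c_S=\sum_Qn_{Q,S}\Big(\frac{\ell(Q)}{\ell(S)}\Big)^sb_Q.$$
H\"older's inequality against a geometric series, followed by \eqref{eqN}, gives
$$\sum_Sc_S^p|S|\lesssim\sum_S\sum_Qn_{Q,S}\Big(\frac{\ell(Q)}{\ell(S)}\Big)^{\kappa+\varepsilon}b_Q^p\,\ell(S)^2\lesssim\sum_{Q\text{ not deep}}b_Q^p|Q|\lesssim\norm b^p.$$
The last step uses porosity. The squares $S$ are disjoint, so by Lemma \ref{lemSeq} these terms also add up to a field of norm $\lesssim\norm b$.

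Finally, $\sum_{Q\in\Q_0}\langle\mu,\psi_Q\rangle=0$, and no cube with a nonzero coefficient in this sum is deep. So $\mu_0$ is a combination of finitely many fixed differences $\theta_Q-\theta_{\widetilde Q}$, with coefficients $\lesssim\norm G_{L^p}$. The last construction gives $\mu_0=\curl H_0$, with $H_0=0$ in $\Omega$ and $\norm{H_0}_{F^\sigma_{p,q}}\lesssim\norm G_{L^p}$.

Put $H=H_0+\sum\lambda_{Q,Q'}h_{Q,Q'}$. We have $\norm{V_\tau}_{L^1}\lesssim1$, $T\lesssim\ell(Q)$ and $\sum_Q\ell(Q)^\sigma b_Q|Q|<\infty$. So the series converges absolutely in $L^1$, and the regrouping above is legitimate. Hence $\curl H=\lim\mu_j=\mu$, and \eqref{eqH} holds.
\end{proof}

\section{Necessary conditions}\label{secNec}
Throughout this section $k\ge1$, and $\Omega\subset\R^2$ is a bounded domain satisfying \eqref{eqMain}.

\begin{lemma}\label{lemBasic}
We have $\sigma>\frac2p-\frac2q$. Moreover, every $f\in A^s_{p,q}(\Omega)$ has an extension $F\in W^{k,p}_{\rm loc}(\R^2)$ with
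\begin{equation}\label{eqExt}
\norm{\D\nabla^kF}_{L^p}\lesssim\norm{\nabla^kf}_{A^\sigma_{p,q}(\Omega)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $0\neq\phi\in C_c^\infty(B(0,1))$. The atoms $f_\rho=\rho^{s-2/p}\phi(\cdot/\rho)$, $\rho<1$, are bounded in $F^s_{p,q}$. If $\sigma\le\frac2p-\frac2q$, then for $2\rho<|x|<\delta(0)$,
$$\D_\Omega\nabla^kf_\rho(x)\gtrsim\rho^{\sigma-\frac2p+\frac2q}|x|^{-\sigma-\frac2q}\ge|x|^{-\frac2p}.$$
So $\norm{f_\rho}_{A^s_{p,q}(\Omega)}\to\infty$ as $\rho\to0$, a contradiction.

The embedding $A^s_{p,q}(\Omega)=F^s_{p,q}(\Omega)\subset W^{k,p}(\Omega)$ is compact. The usual contradiction argument gives a polynomial $P$ of degree at most $k-1$ with $\norm{f-P}_{A^s_{p,q}(\Omega)}\lesssim\norm{\nabla^kf}_{A^\sigma_{p,q}(\Omega)}$. Extend $f-P$ and add $P$ back.
\end{proof}

For integer orders the next fact is due to Haj\l asz, Koskela and Tuominen \cite{HKT}.

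\begin{lemma}\label{lemDensity}
The domain $\Omega$ satisfies \eqref{eqDensity}.
\end{lemma}
\begin{proof}
Let $x\in\Omega$, $r\le\frac14$, $\vartheta=r^{-2}|\Omega\cap B(x,r)|$ and $\rho=\lambda r$ with $\lambda<\frac12$. Let $N$ exceed by one the dimension of the space of polynomials of degree at most $k$. Fix disjoint closed annuli $A_1,\dots,A_N\subset B(x,\rho)$ centered at $x$, with widths and gaps $\approx\rho$. Take $\phi_i\in C_c^\infty(B(x,\rho))$ equal to $1$ on $A_i$ and to $0$ on the other annuli, with $|\nabla^n\phi_i|\lesssim\rho^{-n}$.

Then $\D_\Omega\nabla^k\phi_i(w)$ is $\lesssim\rho^{-s}$ everywhere, and it is $\lesssim\rho^{\frac2q-k}|w-x|^{-\sigma-\frac2q}$ outside $B(x,r)$. Consequently
$$\norm{\nabla^k\phi_i}_{A^\sigma_{p,q}(\Omega)}\lesssim\rho^{\frac2p-s}\eta,\qquad\eta^p:=\vartheta\lambda^{-2}+\lambda^{\sigma p+\frac{2p}q-2}.$$
Let $F_i$ extend $\phi_i|_\Omega$ as in \eqref{eqExt}, and let $P_i=\mathbf P_BF_i$ with $B=B(x,\rho)$. By \eqref{eqOsc} and \eqref{eqPoincare},
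$$\fint_B|F_i-P_i|+\rho\fint_B|\nabla(F_i-P_i)|\lesssim\eta .$$
By Fubini's theorem, each $A_j$ contains a circle centered at $x$ on which all the $F_i$ are absolutely continuous and $\sup|F_i-P_i|\lesssim\eta$. This circle meets $\Omega$ at some point $w_j$, because $\Omega$ is connected.

So the matrix $(P_i(w_j))$ differs from the identity by $O(\eta)$. It is singular by the choice of $N$, and hence $\eta\gtrsim1$. Fixing $\lambda$ small, we get $\vartheta\gtrsim1$.
\end{proof}

The following lemma is the main step. We identify $\R^2$ with $\mathbb C$.

\begin{lemma}\label{lemWinding}
Let $1\le m\le k$ and $\kappa=(m+\sigma)p$. Assume one of the following:
\begin{enumerate}[(I)]
\item $\Omega$ is a Jordan domain and $z_1,z_2\in\Omega^*$;
\item $\Omega$ is simply connected, $sp<2$, and $z_1,z_2\in\partial\Omega$ are the ends of a polygonal crosscut of $\Omega$.
\end{enumerate}
Put $r=|z_1-z_2|$ and $\delta_0=\min_i\delta(z_i)$. Then $z_1$ and $z_2$ are joined by a curve $\gamma\subset\Omega^c$ with
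$$\int_\gamma\delta^{1-\kappa}\,ds\lesssim\E:=\int_{\delta_0}^{\delta_0+r}t^{1-\kappa}\,dt.$$
\end{lemma}
\begin{proof}
If both points lie outside $B(0,10)$, a circular arc followed by a radial segment will do. If only one does, we move it radially to $\partial B(0,10)$. This costs $O(\E)$ and increases $\E$ by at most a constant factor. If $r\le\frac12\max_i\delta(z_i)$, the segment will do. So assume $|z_i|\le10$ and $\delta(z_i)<2r$. Then for any fixed $C$,
\begin{equation}\label{eqScales}
\sum_{\delta_0/C\le t\le Cr}t^{2-\kappa}\lesssim\E .
\end{equation}

\emph{The test function.} Let $g$ be a branch of $\log\frac{z-z_1}{z-z_2}$ in $\Omega$, and let $f$ be holomorphic with $f^{(k-m)}=g$. In case (I), $f$ is holomorphic near $\overline\Omega$. In case (II), $k=m=1$ and $f=g$. There $\operatorname{Im}g$ is bounded, because the argument has a bounded branch off the polygonal crosscut, and the crosscut splits $\Omega$ into two components. In both cases $f\in W^{k,p}(\Omega)$.

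The derivatives of $g$ are rational functions. With $R(z)=\min_i|z-z_i|$ they satisfy $|g^{(n)}|\lesssim R^{-n}\min\{1,r/R\}$ for $n\ge1$. Cut $g^{(m)}$ with a Whitney partition of unity of $\mathbb C\setminus\{z_1,z_2\}$, and keep the pieces that meet $\Omega$. They are $\sigma$-atoms for disjoint squares of sides $\delta_0\lesssim t\lesssim1$, boundedly many of each size. Lemma \ref{lemSeq} and \eqref{eqScales} give
$$\norm{\nabla^kf}^p_{A^\sigma_{p,q}(\Omega)}\lesssim\sum_{t\gtrsim\delta_0}t^{2-\kappa}\min\{1,r/t\}^p\lesssim\E.$$
Let $F$ be as in \eqref{eqExt}, and put
$$u=\operatorname{Im}\partial_1^{k-m}F,\qquad v(z)=\frac{z-z_1}{z-z_2}\,\frac{|z-z_2|}{|z-z_1|}.$$
Then $|\nabla v|=|g'|$ in the plane, and
\begin{equation}\label{eqU}
e^{iu}=v\ \text{ and }\ |\nabla u|=|g'|\ \text{ in }\Omega,\qquad\norm{\D\nabla^mu}_{L^p}^p\lesssim\E.
\end{equation}

\emph{Bad squares.} Fix $0<\varepsilon<\min\{r,1\}$, and let $\delta_\varepsilon=\varepsilon+\dist(\cdot,\Omega)$. Tile the plane by the maximal dyadic squares with $100\,\ell(Q)\le\inf_Q\delta_\varepsilon$, so that $\delta_\varepsilon\approx\ell(Q)$ on $5Q$. Let $\{\varphi_Q\}$ be a continuous partition of unity subordinate to $\{2Q\}$, and put $\tilde u=\sum\varphi_Qu_Q$.

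Let $Q^*$ be a fixed dilate of $Q$ that contains a disc of radius $\ell(Q)$ centered in $\Omega$ and all tiles $Q'$ with $2Q'\cap\overline Q\neq\emptyset$. From now on we consider only tiles whose closures meet the closure of $B_1:=B(0,20)$. For these, $|Q^*\cap\Omega|\gtrsim|Q|$ by Lemma \ref{lemDensity}. Put
$$e_Q=\ell(Q)^m\omega(\nabla^mu;Q^*),\qquad e_Q'=\ell(Q)\fint_{Q^*}|g'|.$$
Call $Q$ \emph{bad} if $3Q$ contains $z_1$ or $z_2$, or if $\max\{e_Q,e'_Q\}>c_0$. The small constant $c_0$ is fixed below. We claim that
\begin{equation}\label{eqBad}
\sum_{Q\text{ bad}}\ell(Q)^{2-\kappa}\lesssim\E.
\end{equation}
If $e_Q>c_0$, then $\D\nabla^mu\gtrsim\ell(Q)^{-m-\sigma}$ on $Q$ by \eqref{eqOsc}. So these tiles are accounted for by \eqref{eqU}.

Next, $\norm{g'}_{L^{3/2}(\mathbb C)}\approx r^{1/3}$ by scaling, so $e'_Q\lesssim(r/\ell(Q))^{1/3}$. Also $|g'|\le2/R$. Hence each remaining bad tile has $\ell(Q)\lesssim r$ and lies within distance $C\ell(Q)$ of some $z_i$. This forces $\ell(Q)\gtrsim\delta_0$, and there are boundedly many such tiles of each size. Now \eqref{eqScales} proves \eqref{eqBad}.

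\emph{Good squares.} Let $Q$ not be bad, and write $\ell=\ell(Q)$. By \eqref{eqPoincare} there is a vector polynomial $P$ of degree at most $m-1$ with $\ell\fint_{Q^*}|\nabla u-P|\lesssim c_0$. By \eqref{eqU}, $\ell\fint_{Q^*\cap\Omega}|P|\lesssim c_0$. The mean of $|P|$ on a fixed proportion of a square controls its supremum there, so $\ell\fint_{Q^*}|\nabla u|\lesssim c_0$. The Poincar\'e inequality then gives
$$\omega(u;Q^*)+\omega(v;Q^*)\lesssim c_0.$$
Averaging $e^{iu}=v$ over $Q^*\cap\Omega$, we get $|e^{iu_{Q^*}}-v_{Q^*}|\lesssim c_0$.

On $\overline Q$ we have $|\tilde u-u_{Q^*}|\lesssim c_0$. Since $g'$ is holomorphic in $3Q$, we also have $\ell\sup_Q|g'|\lesssim c_0$, and so $|v-v_{Q^*}|\lesssim c_0$ on $\overline Q$. For small $c_0$ we conclude that
\begin{equation}\label{eqGood}
|e^{i\tilde u}-v|<1\qquad\text{on }\overline Q.
\end{equation}

\emph{The curve.} Let $X$ be the union of the closed bad tiles. By \eqref{eqGood}, $\tilde u+\operatorname{Arg}(ve^{-i\tilde u})$ is a continuous argument of $\frac{z-z_1}{z-z_2}$ in $B_1\setminus X$. Thus every cycle in $B_1\setminus X$ has the same index about $z_1$ and about $z_2$. It follows that these points lie in one component of $X\cup(\widehat{\mathbb C}\setminus B_1)$.

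If no bad tile touches $\partial B_1$, the two points lie in one component of $X$. Otherwise $\E\gtrsim1$ by \eqref{eqBad}. In that case we add to $X$ the boundedly many tiles touching $\partial B_1$, which have sides $\approx1$.

In both cases a chain of distinct tiles gives a polygon from $z_1$ to $z_2$, contained in a fixed disc, with $\int\delta_\varepsilon^{1-\kappa}\,ds\lesssim\E$. The lengths of these polygons are bounded independently of $\varepsilon$. As $\varepsilon\to0$, the Arzel\`a-Ascoli theorem and Fatou's lemma give a curve with $\int_\gamma\dist(\cdot,\Omega)^{1-\kappa}\,ds\lesssim\E$. Such a curve cannot enter $\Omega$.
\end{proof}

If $\kappa\ge2$, the curve lies in $\Omega^*$, since the integral would diverge at a boundary point. The second half of the next proof is the known duality between John curves and bounded turning; see \cite{NV}.

\begin{lemma}\label{lemTurning}
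If $\Omega$ is a Jordan domain and $sp>2$, then $\Omega$ has bounded turning.
\end{lemma}
\begin{proof}
Let $z\in\Omega^*$. Lemma \ref{lemWinding} with $m=k$ joins $z$ to a distant point by a curve with $\int\delta^{1-\kappa}\lesssim\delta(z)^{2-\kappa}$. Stop this curve when $\delta$ first reaches $2\delta(z)$. The resulting piece has length $\lesssim\delta(z)$. Each point $w$ on it forces a contribution $\gtrsim\delta(w)^{2-\kappa}$ to the original integral, so $\delta(w)\gtrsim\delta(z)$. Iterating, we get a curve $\gamma^z\subset\Omega^*$ from $z$ to $\infty$ with $\delta(w)\gtrsim|w-z|$ for $w\in\gamma^z$.

Let $x,y\in\Omega$ and $r=|x-y|$. If $M$ is large and $|z-x|\ge Mr$, then $\gamma^z$ avoids $B(x,2r)$. The closure $X$ in $\widehat{\mathbb C}$ of the union of these curves is a continuum. It avoids $\Omega\cup B(x,2r)$, and it contains $\Omega^c\setminus B(x,2Mr)$.

Neither of the compact sets $\widehat{\mathbb C}\setminus\Omega$ and $X\cup(\widehat{\mathbb C}\setminus B(x,2Mr))$ separates $x$ from $y$, and their intersection $X$ is connected. By Janiszewski's theorem their union does not separate these points either. So $x$ and $y$ are joined in $\Omega\cap B(x,2Mr)$.
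\end{proof}

The test functions below adapt the cutoffs across separating discs used for integer orders in \cite{BK,SZ}. Here they are needed at every scale above $\delta(z)$.

\begin{lemma}\label{lemArcNec}
If $\Omega$ is a Jordan domain and $(1+\sigma)p>2$, then $\Omega$ satisfies the $\beta$-arc condition for some $\beta<\alpha=\frac{(1+\sigma)p-2}{p-1}$.
\end{lemma}
\begin{proof}
The domain has bounded turning by Lemma \ref{lemTurning}. Its boundary is porous by Lemma \ref{lemHole} with $X=\Omega$ and $Y=\Omega^c$. By Lemma \ref{lemImprove}, it remains to prove \eqref{eqSum}.

Let $\gamma$ be the hyperbolic segment from $x$ to $y$, and let $r=|x-y|$. For each $t$ take a $t$-separated set $Z_t\subset\gamma_t$ with $N_\gamma(t)$ points. For a small constant $\lambda$, let $Z$ be the finite set of couples $(z,t)$ with $t\le\lambda r$, $z\in Z_t$ and $|x-z|,|y-z|>4C_0t$. The omitted couples are boundedly many at each scale, so they contribute $\lesssim_\lambda r^\alpha$ to \eqref{eqSum}. We have to bound $\Sigma:=\sum_Zt^\alpha$.

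Fix $(z,t)\in Z$, and let $B=\overline B(z,C_0t)$. Let $V$ be the component of $\Omega\setminus B$ containing $y$. By \eqref{eqGH}, $x\notin V$. Take a smooth function $\eta$, equal to $0$ on $2B$ and to $1$ off $3B$, with $|\nabla^i\eta|\lesssim t^{-i}$. Then
$$f_{z,t}(w)=\chi_V(w)\,\eta(w)\,(w-z)^{k-1}$$
is smooth in $\Omega$.

Every curve in $\Omega$ from $V\setminus2B$ to $\Omega\setminus V$ meets $B$. By bounded turning, these two sets are at distance $\gtrsim t$. So there is a smooth function $\chi$ on $\R^2$, equal to $1$ on the first and to $0$ on the second, with $|\nabla^i\chi|\lesssim t^{-i}$. In $\Omega$ we have
$$\nabla^kf_{z,t}=\chi\,\nabla^k\big(\eta\,(w-z)^{k-1}\big).$$
The right-hand side is supported in $3B$. It is a $\sigma$-atom with coefficient $\lesssim t^{-1-\sigma}$ for the dyadic square of side $t$ containing $z$.

Let $f=\sum_Zt^\alpha f_{z,t}$. Since $(\alpha-1-\sigma)p+2=\alpha$, Lemma \ref{lemSeq} gives
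$$\norm{\nabla^kf}_{A^\sigma_{p,q}(\Omega)}\lesssim\Sigma^{1/p},\qquad\int_\Omega|\nabla^kf|\lesssim\sum_Zt^{\alpha+1}\le\lambda r\,\Sigma,$$
with constants independent of $\lambda$. Let $F$ be as in \eqref{eqExt}, and put $u=\partial_1^{k-1}F$. Then $u=0$ near $x$ and $u=(k-1)!\,\Sigma$ near $y$.

An affine function has the same mean on concentric discs. Hence, by \eqref{eqPoincare} and \eqref{eqOsc},
$$|u_{B(x,\rho)}-u_{B(x,\rho/2)}|\lesssim\rho\,\omega(\nabla u;B(x,\rho))\lesssim\rho^{1+\sigma-\frac2p}\,\Sigma^{\frac1p},$$
and likewise at $y$. The exponent $1+\sigma-\frac2p=\frac\alpha{p'}$ is positive, so we can sum over $\rho=2^{-n}r$. With $B'=B(x,2r)$, using Lemma \ref{lemDensity} and \eqref{eqOsc} once more, we obtain
$$\Sigma\lesssim r^{\frac\alpha{p'}}\Sigma^{\frac1p}+r\fint_{B'}|\nabla u|\lesssim r^{\frac\alpha{p'}}\Sigma^{\frac1p}+r\fint_{B'\cap\Omega}|\nabla u|\lesssim r^{\frac\alpha{p'}}\Sigma^{\frac1p}+\lambda\Sigma.$$
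For small $\lambda$ the last term is absorbed, and $\Sigma\lesssim r^\alpha$.
\end{proof}

\section{Proof of the main result}\label{secMain}
\begin{proof}[Proof of Theorem \ref{theoMain}]
We begin with sufficiency. In case (a) we have $k=1$, and Theorem \ref{theoCurl} applies. In case (b), quasidisks are uniform \cite{MS}, so Theorem \ref{theoPrats} applies; the linear operator is that of \cite[Theorem 1.5]{Prats}. In case (c) the arc condition implies bounded turning, so $\partial\Omega$ is porous by Lemma \ref{lemHole}. The inequality $\beta<\alpha$ is the same as $1+\sigma>\frac2p+\frac\beta{p'}$, and Theorem \ref{theoArc} applies.

Conversely, assume \eqref{eqMain}. Lemma \ref{lemBasic} gives $\sigma>\frac2p-\frac2q$. In case (c), Lemmas \ref{lemDensity} and \ref{lemArcNec} finish the proof.

Consider case (a), and let $\kappa=sp$. The boundary points that are nearest to some point of $\Omega$ are dense in $\partial\Omega$, and any two of them are the ends of a polygonal crosscut. Lemma \ref{lemWinding} joins them by a curve with $\int\delta^{1-\kappa}\lesssim|z_1-z_2|^{2-\kappa}$. By \eqref{eqLength} and the Arzel\`a-Ascoli theorem, this extends to all $z_1,z_2\in\partial\Omega$. For general points of $\Omega^c$, use the segment if $|z_1-z_2|\le\frac12\max_i\delta(z_i)$. Otherwise join each $z_i$ to a nearest boundary point, at a cost $\lesssim\delta(z_i)^{2-\kappa}\lesssim|z_1-z_2|^{2-\kappa}$.

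In case (b), suppose first that $(m+\sigma)p=2$ for $m=1$ or $m=k$. Lemma \ref{lemWinding} then bounds the quasihyperbolic distance of $\Omega^*$ by $C\log(1+|z_1-z_2|/\delta_0)$. By a theorem of Gehring and Osgood \cite{GO}, $\Omega^*$ is uniform. Its boundary is therefore a quasicircle \cite{MS}.

Suppose finally that $(1+\sigma)p<2<sp$. Lemma \ref{lemWinding} with $m=1$ and the same limiting argument show that $\Omega^c=\overline{\Omega^*}$ is subhyperbolic. So $\Omega^c$ has bounded turning, by Lemma \ref{lemComplement}. By Lemma \ref{lemTurning}, so has $\Omega$, and hence $\overline\Omega$.

Join $a,b\in\partial\Omega$ by one curve in $\overline\Omega$ and another in $\Omega^c$, both inside $B(a,C|a-b|)$. Together they form a closed curve. Its indices differ at any two points off the curve that lie in different arcs of $\partial\Omega\setminus\{a,b\}$. This is clear for a disc, and follows in general from the Schoenflies theorem. Hence one of the two arcs lies in $B(a,C|a-b|)$. This is Ahlfors' criterion \cite{Ahlfors} for a quasicircle.
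\end{proof}

\begin{proof}[Proof of Corollary \ref{coroMain}]
Cases (a) and (b) follow from the descriptions of $W^{1,\tilde p}$-extension domains recalled in the introduction. Consider case (c). Let $\gamma$ be the hyperbolic segment from $x$ to $y$, let $r=|x-y|$, and let $\gamma'\subset\Omega$ be a rectifiable curve with the same ends. By \eqref{eqGH}, for $t\le r$ and $z\in\gamma_t$ the curve $\gamma'$ has length $\gtrsim t$ inside $B(z,(C_0+1)t)$. Therefore
\begin{equation}\label{eqCompare}
t\,N_\gamma(t)\lesssim\len\big(\gamma'\cap\{\delta\le(C_0+2)t\}\big).
\end{equation}
If $\Omega$ is quasiconvex, \eqref{eqGH} and \eqref{eqCompare} give the $1$-arc condition. Since $\alpha>1$ when $\sigma p>1$, this proves 2).

For 1) we have $\alpha=\frac{\tilde p-2}{\tilde p-1}<1$. By \cite[Theorem 1.2]{Shv10}, it is enough to show that (c) is equivalent to the $\alpha$-subhyperbolicity of $\Omega$. An $\alpha$-subhyperbolic domain is quasiconvex and satisfies \eqref{eqDensity} \cite[Lemmas 2.1 and 2.3]{Shv10}. Multiplying \eqref{eqCompare} by $t^{\alpha-1}$ and summing gives \eqref{eqSum}, so Lemma \ref{lemImprove} yields (c).

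Conversely, assume the $\beta$-arc condition with $\beta<\alpha$. If $\delta(x)\ge2r$, use the segment. Otherwise the arc meets only Whitney squares of sides $t\lesssim r$, and $\lesssim(r/t)^\beta$ of each size. A polygon through them has $\int\delta^{\alpha-1}\lesssim\sum_{t\lesssim r}(r/t)^\beta t^\alpha\lesssim r^\alpha$.
\end{proof}

\begin{remark}\label{remSlit}
The Jordan hypothesis cannot be dropped in (c). Let $\Omega=\mathbb D\setminus[0,1)$, $k=1$ and $\sigma p>2$. This domain does not have bounded turning, so it fails every arc condition. But if $f\in A^s_{p,q}(\Omega)$, Lemma \ref{lemZero} extends $\nabla f$ to a field $G\in F^\sigma_{p,q}$, which is continuous. A continuous field that is curl-free off a segment is curl-free in all of $\mathbb D$. So $f$ is the restriction of a function in $A^s_{p,q}(\mathbb D)=F^s_{p,q}(\mathbb D)$, and \eqref{eqMain} holds.
\end{remark}

\end{document}
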